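# A SHORT PROOF OF THE FORMULA FOR A POTENTIAL IN TERMS OF NODAL LINES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. McLaughlin and Hald showed that, on almost every rectangle, a smooth potential of mean zero can be recovered from the nodal lines of its Dirichlet eigenfunctions, by a formula with an explicit error. We give a short, self-contained proof of their perturbation theorem, their formula and their uniqueness theorem. The proof consists of a lattice point count, an a priori estimate for absolutely convergent Fourier series, and an integration by parts. It also gives a smaller error and applies to more rectangles.

## INTRODUCTION

We study the operator $-\Delta+q$ on a rectangle with Dirichlet boundary conditions, the model of a membrane subject to a restoring force. The inverse nodal problem asks for $q$ when the zero sets of the eigenfunctions are known. McLaughlin and Hald announced a solution in [1]: at a dense set of points, $q$ is close to the difference of two eigenvalues of $-\Delta$, one for the rectangle and one for a small domain cut out by nodal lines. Their proofs appear in the 148-page memoir [2]. Our purpose is to prove the three theorems of [1] in a few pages.

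The one-dimensional problem was solved in [3], [4]. There the gaps between eigenvalues grow, and ordinary perturbation theory locates the nodes. On a rectangle the gaps can be very small. Hald and McLaughlin therefore discard a set of eigenvalues of density zero, drawing on the work of Feldman, Knörrer and Trubowitz [5] and Friedlander [6] on periodic operators. Later, McLaughlin and Portnoy [7] obtained series expansions for the eigenpairs, and Karpeshina and McLaughlin [8] treated the inverse problem in three dimensions.

The first difficulty is that locating nodal lines requires a uniform estimate of the eigenfunction, in the presence of small divisors. We work throughout with the sum of the absolute values of the Fourier coefficients, which dominates the uniform norm. After the potential is truncated, it never couples two small divisors. This gives the uniform estimate directly, with no $L^2$ stage and no perturbation series. Existence and simplicity of the eigenvalue then follow by continuity.

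The second difficulty is that nodal crossings generally open under perturbation [9], so nodal domains merge and must be cut apart near the former crossings. We prove one pointwise inequality that gives both the sign of the eigenfunction away from the unperturbed nodal lines and its size near the crossings. A single integral identity then bounds the first eigenvalue of the cut domain from above and below. There is a power of the frequency to spare, so no numerical constants need to be tracked.

The next section states the results, and the three sections after it prove them. No result of [1] or [2] is used. Apart from basic facts about elliptic operators and Fourier series, we need only the divisor bound: for each $\kappa>0$, a positive integer $j$ has $O(j^\kappa)$ divisors [10, Theorem 315].

## MAIN RESULTS

Let $a>1$ and $R=[0,\pi/a]\times[0,\pi]$. For a real $q\in C_0^\infty(R)$ with mean value zero, consider

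$$
-\Delta u+qu=\lambda u\ \text{ in } R,\qquad u=0\ \text{ on }\partial R. \tag{1}
$$

For $q=0$ the eigenpairs are indexed by $L=\{\alpha=(an,m): n,m=1,2,\dots\}$:

$$
\lambda_{\alpha0}=|\alpha|^2,\qquad u_{\alpha0}=\frac{2\sqrt a}{\pi}\sin anx\,\sin my .
$$

We assume that, for some $k>0$ and $\nu\ge1$,

$$
\operatorname{dist}(ja^2,\mathbb Z)\ge kj^{-\nu},\qquad j=1,2,\dots \tag{2}
$$

The set $V$ of admissible $a$ in [1] is obtained by requiring $\nu<25/24$.

Fix an integer $N\ge100$, and let $B$ bound the derivatives of $q$ of orders $0,\dots,N$. Put

$$
\varepsilon=1/N,\qquad \tau=|\alpha|^{-1+6\varepsilon}.
$$

The choice $N=100$ gives the statements of [1].

**Theorem 1.** *There is a set $M\subset L$, depending only on $a$, $N$ and $B$, with the following properties.*

a) *$M$ has density zero: $\#\{\alpha\in M:|\alpha|<r\}=o\big(\#\{\alpha\in L:|\alpha|<r\}\big)$ as $r\to\infty$.*

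b) *For $\alpha\in L\setminus M$, problem (1) has exactly one eigenvalue $\lambda_{\alpha q}$, counted with multiplicity, within $|\alpha|^{-1}$ of $|\alpha|^2$. It has the same position in the ordered spectrum as $|\alpha|^2$ has for $q=0$, and*

$$
\big|\lambda_{\alpha q}-|\alpha|^2\big|\le\tau^2\le|\alpha|^{-15/8}.
$$

*A suitably normalized real eigenfunction $u_{\alpha q}$ satisfies*

$$
\Big\|u_{\alpha q}-u_{\alpha0}-\sum_{\beta\ne\alpha}\frac{(qu_{\alpha0},u_{\beta0})}{|\alpha|^2-|\beta|^2}\,u_{\beta0}\Big\|_\infty\le\sqrt a\,\tau^2 .
$$

c) *The function $u=\frac{\pi}{2\sqrt a}u_{\alpha q}$ satisfies, everywhere in $R$,*

$$
|u-\sin anx\,\sin my|\le\tau\big(|\sin anx|+|\sin my|\big)+\tau^2. \tag{3}
$$

We turn to the approximate nodal domains of [1]. Choose integers $0\le n_1<n$ and $0\le m_1<m$, and use the coordinates

$$
s=anx-n_1\pi,\qquad t=my-m_1\pi .
$$

With $d=|\alpha|^{-15/16}/3.9$, let $\Omega_1\subset\Omega_0\subset\Omega_2$ be the rectangles given in these coordinates by

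$$
\Omega_1=(d,\pi-d)^2,\qquad\Omega_0=(0,\pi)^2,\qquad\Omega_2=(-d,\pi+d)^2 .
$$

Every nodal domain of $u_{\alpha0}$ is such an $\Omega_0$. We shall show that $u_{\alpha q}$ has no zero in $\Omega_1$.

**Definition.** Let $\Omega\subset R$ be the nodal domain of $u_{\alpha q}$ containing $\Omega_1$. The *approximate nodal domain* $\Omega'$ is the component of $\Omega\cap\Omega_2$ containing $\Omega_1$. We write $\lambda_{1,q}(\Omega')$ for the lowest Dirichlet eigenvalue of $-\Delta+q$ on $\Omega'$.

The domain $\Omega'$, and hence $\lambda_{1,0}(\Omega')$, is determined by $\alpha$, $\Omega_0$ and the nodal set of $u_{\alpha q}$. The main theorem is the following formula.

**Theorem 2.** *For every $\alpha\in L\setminus M$ and every nodal domain $\Omega_0$ of $u_{\alpha0}$, there is a point $(\bar x,\bar y)\in\Omega'$ such that*

$$
\Big|q(\bar x,\bar y)-\big[|\alpha|^2-\lambda_{1,0}(\Omega')\big]\Big|<|\alpha|^{-2+25/N}\le|\alpha|^{-7/4}.
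$$

**Theorem 3.** *Among real potentials in $C_0^\infty(R)$ with mean value zero, $q$ is uniquely determined by the nodal lines of its eigenfunctions. It suffices to know those of $u_{\alpha^iq}$ for any one sequence $\alpha^i\in L\setminus M$ with $|\alpha^i|\to\infty$.*

Below, $C$ and all implied constants depend only on $a$, $N$ and $B$. The word "large" means larger than a number depending only on these data. We do not compute this threshold.

## SEPARATION OF THE EIGENVALUES

Let $\Gamma=a\mathbb Z\times\mathbb Z$. The *reflections* of $\alpha=(an,m)\in L$ are the four points $(\pm an,\pm m)$. Let $r$ be the power of $2$ with $r\le|\alpha|<2r$, and set

$$
\eta=r^{-\varepsilon/3},\qquad K=r^{2\varepsilon},\qquad\sigma=r^{-1+5\varepsilon}.
$$

As $r\to\infty$,

$$
\sigma=o(\eta^3),\qquad\sigma/\eta=o(\tau),\qquad\tau^2=o(\sigma). \tag{4}
$$

Call $\alpha$ *good* if the following two conditions hold for all $\beta,\gamma\in\Gamma$.

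(i) If $\beta$ is not a reflection of $\alpha$, then $\big||\beta|^2-|\alpha|^2\big|\ge\eta$.

(ii) If $\big||\beta|^2-|\alpha|^2\big|\le1/\eta$ and $0<|\gamma|\le2K$, then $\big||\beta+\gamma|^2-|\alpha|^2\big|\ge1/\sigma$.

By (ii), distinct reflections of a good point are more than $2K$ apart. In particular,

$$
an>K,\qquad m>K. \tag{5}
$$

**Lemma 1.** *All but $o(r^2)$ of the points $\alpha\in L$ with $r\le|\alpha|<2r$ are good.*

*Proof.* Let $r$ be large. Suppose that (i) fails for $\beta=(an',m')$, where we may take $n',m'\ge0$. The integers $j=n^2-n'^2$ and $l=m^2-m'^2$ satisfy

$$
|a^2j+l|<\eta<\tfrac12,\qquad|j|,|l|\le5r^2 .
$$

If one of them vanished, so would the other, and then $\beta=\alpha$. So both are nonzero. Also, $j$ determines $l$.

If $j\ne j'$ both occur in this way, then $\operatorname{dist}((j-j')a^2,\mathbb Z)<2\eta$, and (2) gives $|j-j'|>(k/2\eta)^{1/\nu}$. Hence there are $O(r^2\eta^{1/\nu})$ pairs $(j,l)$. The point $\alpha$ is determined by this pair together with the divisor $n+n'$ of $j$ and the divisor $m+m'$ of $l$. Since $\eta$ is a fixed negative power of $r$, the divisor bound shows that (i) fails for $o(r^2)$ points.

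Now suppose that (i) holds and (ii) fails. Then $|\alpha|^2$ lies within $1/\eta$ of $|\beta|^2$ for some $\beta\in\Gamma$ such that

$$
|\beta|\le3r,\qquad\big|2\beta\cdot\gamma+|\gamma|^2\big|\le2/\sigma\quad\text{for some }\gamma\in\Gamma,\ 0<|\gamma|\le2K. \tag{6}
$$

For fixed $\gamma$, the quantity $2\beta\cdot\gamma$ moves in equal steps of size at least $2$ along every row of $\Gamma$, or else along every column. Each of the $O(K^2)$ vectors $\gamma$ therefore accounts for $O(r/\sigma)$ points $\beta$. So (6) has $O(K^2r/\sigma)=O(r^{2-\varepsilon})$ solutions $\beta$.

The numbers $|\alpha|^2$ for which (i) holds are at least $\eta$ apart, so each such $\beta$ accounts for $O(\eta^{-2})$ points $\alpha$. The total is $O(r^{2-\varepsilon/3})$. ∎

Let $M$ consist of the points of $L$ that are not good, together with the finitely many that are not large. Summing Lemma 1 over the powers of $2$ proves Theorem 1a). From now on $\alpha\in L\setminus M$.

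## THE FORWARD PROBLEM

Extend $q$ evenly, and the eigenfunctions oddly, across the sides of $R$. The extensions are smooth functions of $z=(x,y)$ on the torus with periods $2\pi/a$ and $2\pi$, and the differential equation holds there. For $f=\sum_{\beta\in\Gamma}\hat f(\beta)e^{i\beta\cdot z}$ put

$$
\|f\|=\sum_\beta|\hat f(\beta)|,\qquad\text{so that}\qquad\|f\|_\infty\le\|f\|,\quad\|fh\|\le\|f\|\,\|h\|.
$$

The coefficients $\hat q(\gamma)$ are real and even in $\gamma$, with $\hat q(0)=0$ and $|\hat q(\gamma)|\le C|\gamma|^{-N}$. Let $p$ be the part of the Fourier series of $q$ with $|\gamma|\le K$. Then

$$
\|p\|\le\sum_\gamma|\gamma|^2|\hat p(\gamma)|\le C,\qquad\|q-p\|\le CK^{2-N}\le C\sigma^2. \tag{7}
$$

Let $G$ be the operator that multiplies $\hat f(\beta)$ by $g(\beta)$, where $g=0$ at the reflections of $\alpha$ and

$$
g(\beta)=\frac1{|\beta|^2-|\alpha|^2}\quad\text{elsewhere.}
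$$

By (i), $\|Gf\|\le\eta^{-1}\|f\|$. We write $Gpf$ for $G(pf)$, and set

$$
\varphi=\sin anx\,\sin my,\qquad v=-Gp\varphi .
$$

Note that $\|\varphi\|=1$ and $G\varphi=0$.

**Lemma 2.** *The following estimates hold.*

a) $\|f\|\le C\eta^{-1}\|f+Gpf\|$ *whenever* $\|f\|<\infty$.

b) $\|v\|\le C\sigma$ *and* $\|Gpv\|\le C\sigma^2$.

c) *If $\beta$ is a reflection of $\alpha$ and $h$ is an even function on $\Gamma$, then*

$$
\Big|\sum_\gamma\hat p(\gamma)\,g(\beta+\gamma)\,h(\gamma)\Big|\le C\sigma^2\sup|h| .
$$

*Proof.* a) We claim that

$$
|g(\beta)\,g(\beta+\gamma)|\le\eta^2\qquad\text{for all }\beta\in\Gamma,\ 0<|\gamma|\le K .
$$

This is clear if both factors are at most $\eta$ in modulus. If one of them exceeds $\eta$, then (ii), applied with $\gamma$ or $-\gamma$, shows that the other is at most $\sigma$. The product is then at most $\sigma/\eta\le\eta^2$, by (i) and (4).

Since $\hat p(0)=0$, the claim gives $\|GpGf\|\le\eta^2\|p\|\,\|f\|$. Therefore $\|(Gp)^2f\|\le\eta^2\|p\|^2\|f\|\le\frac12\|f\|$. Part a) now follows from

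$$
f=(1-Gp)(1+Gp)f+(Gp)^2f .
$$

b) Every frequency of $p\varphi$ or $pv$ lies within $2K$ of a reflection of $\alpha$. At such frequencies $|g|\le\sigma$, by (ii).

c) For $0<|\gamma|\le K$, the numbers $g(\beta\pm\gamma)=(|\gamma|^2\pm2\beta\cdot\gamma)^{-1}$ satisfy

$$
|g(\beta+\gamma)+g(\beta-\gamma)|=2|\gamma|^2\,|g(\beta+\gamma)\,g(\beta-\gamma)|\le2|\gamma|^2\sigma^2 .
$$

Pair the terms $\gamma$ and $-\gamma$, and use (7). ∎

**Lemma 3.** *Suppose that (1) has an eigenvalue $|\alpha|^2+\mu$ with $|\mu|\le\sigma$. Then any corresponding real eigenfunction can be normalized so that*

$$
u=\varphi+v+w,\qquad\|w\|+|\mu|\le C\sigma^2\eta^{-2}.
$$

*Proof.* The equation reads

$$
(-\Delta-|\alpha|^2)u=(\mu-q)u. \tag{8}
$$

Since $u$ is odd in $x$ and in $y$, the part of its Fourier series carried by the reflections of $\alpha$ is $c\varphi$ for some real $c$. Applying $G$ to (8) gives $u-c\varphi=G(\mu-q)u$. Define $w$ by $u=c(\varphi+v)+w$. Using $v=-Gp\varphi$ and $G\varphi=0$, we obtain

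$$
w+Gpw=-c\,Gpv+\mu\,G(cv+w)+G(p-q)u .
$$

By Lemma 2b) and (7), the right side has norm at most $C\eta^{-1}(\sigma^2|c|+\sigma\|w\|)$. Lemma 2a) then gives

$$
\|w\|\le C\eta^{-2}\big(\sigma^2|c|+\sigma\|w\|\big).
$$

By (4) the last term can be absorbed on the left, so $\|w\|\le C\sigma^2\eta^{-2}|c|$. Since $u\ne0$, this forces $c\ne0$, and we normalize $c=1$.

To estimate $\mu$, take the Fourier coefficient of (8) at $\alpha$. As $\hat u(\alpha)=\hat\varphi(\alpha)=-\frac14$,

$$
-\tfrac14\mu=\widehat{qu}(\alpha)=\widehat{p\varphi}(\alpha)+\widehat{pv}(\alpha)+O(\sigma^2\eta^{-2}).
$$

The other three reflections are more than $2K$ away from $\alpha$, so they contribute to neither coefficient on the right. Thus $\widehat{p\varphi}(\alpha)=-\frac14\hat p(0)=0$, and

$$
\widehat{pv}(\alpha)=\tfrac14\sum_\gamma\hat p(\gamma)\,g(\alpha+\gamma)\,\hat p(-\gamma)=O(\sigma^2)
$$

by Lemma 2c). ∎

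*Proof of Theorem 1b) and c).* By (4), $\sigma^2\eta^{-2}=o(\tau^2)$ and $\tau^2<\sigma<\eta$. Lemma 3 applies, with the same constants, to every potential $\theta q$ with $0\le\theta\le1$. It shows that $|\alpha|^2\pm\sigma$ are not eigenvalues for any such $\theta$.

By the min-max principle, the ordered eigenvalues are continuous in $\theta$. The number of eigenvalues below each of these two points is therefore independent of $\theta$. For $\theta=0$, condition (i) shows that the only eigenvalue between the two points is the simple eigenvalue $|\alpha|^2$. So for $\theta=1$ there is again exactly one, in the same position in the spectrum. By Lemma 3 it lies within $\tau^2$ of $|\alpha|^2$. Since $\tau^2\le|\alpha|^{-1}\le\sigma$, the assertions about $\lambda_{\alpha q}$ follow.

Take $u$ as in Lemma 3 and put $u_{\alpha q}=\frac{2\sqrt a}{\pi}u$. Expanding $qu_{\alpha0}$ in its sine series shows that the sum in b) equals $-Gqu_{\alpha0}$. The estimate in b) therefore follows from

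$$
\|u-\varphi+Gq\varphi\|=\|w+G(q-p)\varphi\|\le C\sigma^2\eta^{-2}\le\tau^2 .
$$

For c), let $\beta=(an,\pm m)$. Since $\hat p$ and $g$ are even,

$$
\begin{aligned}
Gp\cos(\beta\cdot z)&=\sum_\gamma\hat p(\gamma)g(\beta+\gamma)\cos\big((\beta+\gamma)\cdot z\big)\\
&=\cos(\beta\cdot z)\sum_\gamma\hat p(\gamma)g(\beta+\gamma)\cos(\gamma\cdot z)-\sin(\beta\cdot z)\sum_\gamma\hat p(\gamma)g(\beta+\gamma)\sin(\gamma\cdot z).
\end{aligned}
$$

In the last line, the first sum is $O(\sigma^2)$ by Lemma 2c), and the second is $O(\sigma)$ by (ii). Moreover $|\sin(\beta\cdot z)|\le|\sin anx|+|\sin my|$. Since $2\varphi=\cos(anx-my)-\cos(anx+my)$, we conclude that

$$
|u-\varphi|\le|v|+|w|\le C\sigma\big(|\sin anx|+|\sin my|\big)+C\sigma^2\eta^{-2}.
$$

For large $\alpha$ this implies (3). ∎

## THE INVERSE PROBLEM

*Proof of Theorem 2.* Since $\tau\le|\alpha|^{-0.94}$ and $15/16<0.94$, for large $\alpha$ we have

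$$
8\tau\le d\le\pi/4,\qquad\sin4\tau\ge3\tau .
$$

Nothing else about $d$ will be used. Write $\lambda=\lambda_{\alpha q}$. After multiplying $u$ by $(-1)^{n_1+m_1}$, inequality (3) becomes

$$
|u-\sin s\sin t|\le\tau\big(|\sin s|+|\sin t|\big)+\tau^2. \tag{9}
$$

If $|\sin s|\ge3\tau$ and $|\sin t|\ge3\tau$, the right side is at most $\frac79|\sin s\sin t|$, so $u$ has the sign of $\sin s\sin t$. In particular $u>0$ on $\Omega_1$. Thus $\Omega'$ is well defined, and $u>0$ on $\Omega'$. Also $u\ge\frac19$ on the square $(\pi/4,3\pi/4)^2$, which lies in $\Omega_1$.

Let $\chi$ be a Lipschitz function such that $\chi u$ vanishes on $\partial\Omega'$. Then $\chi u$ and $\chi^2u$ belong to $H_0^1(\Omega')$; this requires no regularity of the boundary. Testing (1) against $\chi^2u$ gives

$$
\int_{\Omega'}\Big(|\nabla(\chi u)|^2+(q-\lambda)(\chi u)^2\Big)=\int_{\Omega'}u^2|\nabla\chi|^2. \tag{10}
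$$

Here $\nabla$ is the gradient in $(x,y)$. The Jacobian of $(s,t)$ is constant, so we may take all integrals with respect to $ds\,dt$.

Every function in $C_0^\infty(\Omega')$ has the form $\chi u$, because $u>0$ on $\Omega'$. Hence (10) gives $\lambda_{1,q}(\Omega')\ge\lambda$.

For an upper bound, take $\chi=\chi_0(s)\chi_0(t)$, where $\chi_0$ equals $1$ on $[-4\tau,\pi+4\tau]$, equals $0$ outside $(-8\tau,\pi+8\tau)$, and is linear in between. At each point of $\partial\Omega'$, either $u=0$, or the point lies on $\partial\Omega_2$ and $\chi=0$. So (10) applies. We have

$$
|\nabla\chi|\le\frac{|\alpha|}{4\tau},\qquad\int_{\Omega'}(\chi u)^2\ge\frac1{81}\Big(\frac\pi2\Big)^2 .
$$

Consider a point of $\Omega'$ where $\nabla\chi\ne0$. Both coordinates lie in $[-8\tau,\pi+8\tau]$, and one of them, say $s$, lies outside $(-4\tau,\pi+4\tau)$. Then $\sin s\le-3\tau$. Since $u>0$ at this point, we must have $\sin t<3\tau$, so $t\notin[4\tau,\pi-4\tau]$.

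The point therefore lies in one of the four squares of side $16\tau$ centered at the corners of $\Omega_0$. On these squares $|u|\le81\tau^2$, by (9). The right side of (10) is thus at most $C\tau^4\cdot|\alpha|^2\tau^{-2}\cdot\tau^2$, and Rayleigh's principle yields

$$
0\le\lambda_{1,q}(\Omega')-\lambda\le C|\alpha|^2\tau^4. \tag{11}
$$

Rayleigh's principle also gives

$$
\inf_{\Omega'}q\le\lambda_{1,q}(\Omega')-\lambda_{1,0}(\Omega')\le\sup_{\Omega'}q .
$$

As $\Omega'$ is connected, there is a point $(\bar x,\bar y)\in\Omega'$ at which $q$ is within $\tau^2$ of the middle expression. Combining this with (11) and $|\lambda-|\alpha|^2|\le\tau^2$, we get

$$
\Big|q(\bar x,\bar y)-\big[|\alpha|^2-\lambda_{1,0}(\Omega')\big]\Big|\le2\tau^2+C|\alpha|^2\tau^4\le C|\alpha|^{-2+24\varepsilon}.
$$

For large $\alpha$ this is less than $|\alpha|^{-2+25\varepsilon}$. ∎

*Proof of Theorem 3.* Fix $z\in R$. For each $i$, choose a nodal domain $\Omega_0$ of $u_{\alpha^i0}$ whose closure contains $z$, and let $\Omega_i'$ be the corresponding approximate nodal domain. By (5), the diameters of the rectangles $\Omega_2$ tend to zero. The points supplied by Theorem 2 therefore converge to $z$, and

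$$
q(z)=\lim_{i\to\infty}\big[|\alpha^i|^2-\lambda_{1,0}(\Omega_i')\big]. \tag{12}
$$

Let $\tilde q$ be a second potential, possibly with a different bound $B$. Goodness does not involve the potential, so the two exceptional sets differ by finitely many points. Hence (12) holds for $\tilde q$ along the same sequence. If $u_{\alpha^iq}$ and $u_{\alpha^i\tilde q}$ have the same nodal set for all sufficiently large $i$, the right sides agree, and $q(z)=\tilde q(z)$.

By Theorem 1b), it makes no difference whether the eigenfunctions are labelled by $\alpha$ or by their position in the spectrum. ∎

*Remark.* Condition (2) was used only to space the integers $j$ in Lemma 1. Suppose that $a^2$ is merely irrational. There are reduced fractions $P/Q$ with $Q$ arbitrarily large and $|a^2-P/Q|<Q^{-2}$. For such a fraction, $\operatorname{dist}(ja^2,\mathbb Z)\ge1/(2Q)$ whenever $0<j\le Q/2$.

Let $r$ be the least power of $2$ for which $\eta\le1/(4Q)$. The integers $j$ in Lemma 1 are then more than $Q/2\ge1/(16\eta)$ apart, so the lemma holds along this sequence of $r$. Consequently, for every irrational $a^2$, Theorems 1–3 remain true with Theorem 1a) replaced by the statement that $L\setminus M$ is infinite.

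## ACKNOWLEDGMENTS

The formula, the domain $\Omega'$, and the plan of combining perturbation theory at well-separated eigenvalues with Rayleigh's principle are due to McLaughlin and Hald [1], [2]. Conditions (i) and (ii) are versions of their separation conditions, and the underlying nonresonance idea is that of [5], [6]. A condition close to (ii), with a similar count, appears in Ueberschär [11]. The factorization of gaps used in Lemma 1 is familiar; see [12]. The $\ell^1$ norm of Fourier coefficients is an established tool in periodic perturbation theory, for instance in the work of Karpeshina. Identity (10) is the classical ground state substitution.

What we contribute is the short route through Lemmas 2 and 3 and inequality (3). Our account of the method of [2] is based on its description in [1], and individual steps above may have counterparts in the memoir.
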